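\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\real}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\tr}{^{\top}}
\newcommand{\wbe}{\widehat{\beta}}
\newcommand{\wsi}{\widehat{\sigma}}
\newcommand{\wga}{\widehat{\gamma}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\spa}{sp}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Robust estimators with maximal breakdown point\\ in short panels with fixed effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

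\begin{abstract}
Panel models with fixed effects give each unit its own intercept. When the number $T$ of periods is fixed, the number of nuisance parameters is proportional to the sample size, and the usual theory for estimators with a bounded loss does not apply. The available high-breakdown proposals guarantee a breakdown point of about $1/4$. We show that the ordinary $S$- and $MM$-estimators, computed with one dummy variable per unit, estimate the slope consistently for every $T\ge2$. They are asymptotically normal, and they attain the largest breakdown point allowed by equivariance, which tends to $(T-1)/(2T)$ for continuous regressors. The Gaussian efficiency of the $MM$-estimator can be set arbitrarily close to one. The errors need no moments and may be skewed. Their joint density within a unit is assumed to be Schur-concave, which covers independent log-concave errors and the multivariate $t$ distribution. The main tool is an inequality stating that shifting the coordinates of such a vector stochastically enlarges all its spacings at once. We also obtain rates of convergence when the regression function is approximated by $B$-splines.
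\end{abstract}

\section{Introduction}

Several devices are used to keep unobserved heterogeneity from distorting a regression analysis, among them random effects, grouped effects and fixed effects. Fixed effects are the least restrictive, since nothing is assumed about their relation with the covariates. Specifically, we observe $n$ units during $T\ge2$ periods, and the response $y_{it}\in\real$ depends on the covariates $x_{it}\in\real^p$ through
\begin{equation}\label{model}
y_{it}=\alpha_i+x_{it}\tr\beta+u_{it},\qquad 1\le i\le n,\quad 1\le t\le T .
\end{equation}
The slope $\beta$ is the parameter of interest. In most applications the panel is short, that is, $n$ is large and $T$ is small. The intercepts $\alpha_i$ cannot then be estimated consistently, and fitting them may spoil the estimation of the other parameters, as Neyman and Scott (1948) showed. Least squares escapes this difficulty for $\beta$, but a single outlier can carry it anywhere.

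In ordinary regression, the standard protection is given by the $S$-estimators of Rousseeuw and Yohai (1984) and the $MM$-estimators of Yohai (1987), which rely on a bounded loss. Their theory has been extended to a growing number of parameters, see Smucler (2019) and, for spline approximations, Boente and Mart\'inez (2021). In those results the ratio of parameters to observations tends to zero. In \eqref{model} it exceeds $1/T$, and Maronna and Yohai (2010) describe the difficulties that $MM$-estimators meet when this ratio is not small.

For that reason, robust proposals for \eqref{model} treat the intercepts separately. Hubert and Rousseeuw (1997) and Maronna and Yohai (2000) fit the coefficients of dummy variables with a convex loss. Bramati and Croux (2007) adapted the latter proposal to panels, and also considered centring each unit at its median. Aquaro and \v{C}\'i\v{z}ek (2013) applied high-breakdown estimators to first or pairwise differences, and obtained asymptotic normality for fixed $T$. To our knowledge, the breakdown points established for these panel estimators do not exceed about $1/4$. On the other hand, counting arguments as in M\"uller (1995) and Mili and Coakley (1996) give the upper bound $(T-1)/(2T)$, which is $1/3$ for three periods and approaches $1/2$. The natural candidates to reach it are the $S$- and $MM$-estimators that fit all the intercepts with the bounded loss. We know of no previous result on whether they estimate $\beta$ at all when $T\ge3$ is fixed.

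We prove that they do. The obstacle is Fisher-consistency. Once the intercept of a unit is profiled out, its contribution to the objective function is not convex, quasi-convex or Schur-convex in the residuals. Hence the inequalities of Jensen, of Anderson, and of Marshall and Olkin (1974) do not apply. However, this contribution increases with each gap between consecutive ordered residuals, and we show that a wrong slope makes all these gaps stochastically larger. For every $T$, this yields a root-$n$ consistent estimator with maximal breakdown point and any prescribed Gaussian efficiency below one.

Section \ref{sec:est} defines the estimators and Section \ref{sec:bp} gives their breakdown point. The inequality for spacings, consistency and rates of convergence are presented in Section \ref{sec:cons}. Section \ref{sec:an} deals with the asymptotic distribution, and Section \ref{sec:fin} contains some closing remarks. Proofs are collected in the Appendix.

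\section{The robust estimators}\label{sec:est}

\subsection{Preliminaries}

We call each pair $(x_{it},y_{it})$ a \emph{cell}, so there are $N=nT$ cells. Let $y_i,u_i\in\real^T$ and $X_i\in\real^{T\times p}$ collect the responses, errors and covariates of unit $i$. Let $\uno\in\real^T$ be the vector of ones and $M=I-\uno\uno\tr/T$. For $r\in\real^T$ with ordered coordinates $r_{(1)}\le\dots\le r_{(T)}$, the vector of \emph{spacings} is
\[
\spa(r)=\big(r_{(2)}-r_{(1)},\dots,r_{(T)}-r_{(T-1)}\big).
\]

Throughout, a \emph{loss} is an even, continuously differentiable function $\rho$, made of finitely many polynomial pieces, with $\rho(0)=0$. We also require that, for some $c>0$, $\psi=\rho'$ is positive on $(0,c)$ and $\rho=1$ on $[c,\infty)$. The usual example is the bisquare loss $\rho(z)=1-(1-z^2/c^2)_+^3$. The \emph{profile} of $\rho$ is
\[
\Phi(r)=\min_{a\in\real}\sum_{t=1}^T\rho(r_t-a),\qquad r\in\real^T .
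\]
We fix two losses $\rho_1\le\rho_0$, with profiles $\Phi_1$ and $\Phi_0$.

\subsection{The $S$- and $MM$-estimators}

For $s>0$, let
\begin{equation}\label{Q}
Q(s)=\min_{a\in\real^n,\,b\in\real^p}\sum_{i,t}\rho_0\Big(\frac{y_{it}-a_i-x_{it}\tr b}{s}\Big)
=\min_{b\in\real^p}\sum_{i=1}^n\Phi_0\Big(\frac{y_i-X_ib}{s}\Big).
\end{equation}
Given a constant $B>0$, the $S$-scale and the $MM$-estimator of the slope are
\begin{equation}\label{MM}
\wsi=\inf\{s>0:Q(s)\le B\},\qquad
\wbe\in\argmin_{b\in\real^p}\sum_{i=1}^n\Phi_1\Big(\frac{y_i-X_ib}{\wsi}\Big).
\end{equation}
If $\wsi=0$, we let $\wbe$ be the slope of a fit with the fewest nonzero residuals. The minima are attained (Lemma \ref{lem:basic}), and our results hold for any measurable choice of $\wbe$. The $S$-estimator is the particular case $\rho_1=\rho_0$. These are the usual regression estimators for the design that contains $x_{it}$ and $n$ dummy variables.

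\subsection{Selection of the constants}

The constant $B$ governs the breakdown point. For continuous regressors we take
\begin{equation}\label{B}
B=\frac{N-n-p+1}{2},
\end{equation}
which is essentially one half of the residual degrees of freedom. The loss $\rho_1$ governs the efficiency. For bisquare losses with constants $c_0\le c_1$, Corollary \ref{cor:eff} gives the efficiency as a function of $c_1$. It depends on $T$, so the constants tabulated for ordinary regression should be recomputed.

\section{Breakdown point}\label{sec:bp}

Any single intercept is ruined by a few outliers in its unit, so the relevant notion concerns the slope alone. The breakdown point $\epsilon^*$ of a slope estimator at a sample is the least $k/N$ such that its norm can be made arbitrarily large by replacing $k$ cells. Both the covariates and the response of these cells may be changed. An estimator is \emph{equivariant} if replacing every $y_i$ by $y_i+a_i\uno+X_i\gamma$ adds $\gamma$ to it.

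Let $\mult(v)$ be the largest number of equal coordinates of $v\in\real^T$, and define
\[
\Delta=\min_{\gamma\ne0}\sum_{i=1}^n\{T-\mult(X_i\gamma)\}.
\]

\begin{theorem}\label{teo:bp}
Assume that $\Delta\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Every equivariant estimator satisfies $\epsilon^*\le\lceil\Delta/2\rceil/N$.
\item If $0<B<\Delta$, the estimator \eqref{MM} satisfies $\epsilon^*\ge\min(\lceil B\rceil,\lceil\Delta-B\rceil)/N$. In particular, the choice $B=\Delta/2$ attains the bound in (a).
\item If $(X_1,\dots,X_n)$ has a density and $N-n\ge p$, then $\Delta=N-n-p+1$ almost surely. Hence \eqref{B} gives the maximal breakdown point, which tends to $(T-1)/(2T)$ as $n\to\infty$ with $p$ fixed.
\end{enumerate}
\end{theorem}

Part (a) is the bound of M\"uller (1995) written for \eqref{model}, and (b) follows the argument of Yohai (1987). The substance of the paper is that an estimator with this property is also consistent.

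\section{Consistency results}\label{sec:cons}

From now on, $T$ is fixed and $n\to\infty$. Recall that a function $f$ on $\real^T$ is \emph{Schur-concave} if it is invariant under permutations of the coordinates and does not decrease when two coordinates are moved closer together with their sum fixed. We will use the following assumptions.

\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} The pairs $(X_i,u_i)$ are independent copies of $(X,u)$. The intercepts $\alpha_i$ are arbitrary.
\item\label{C2} Given $X$, the vector $u$ has a Schur-concave density $f=f(\cdot\,|X)$.
\item\label{C3} Almost surely, $f$ has an integrable weak gradient. Moreover, for every $\eta>0$, we have $\partial_1f\ne\partial_2f$ on a subset of positive measure of $\{z:z_{(T)}-z_{(1)}<\eta\}$.
\item\label{C4} For every $\gamma\ne0$, $\prob(MX\gamma=0)<1$.
\item\label{C5} $B/n\to\delta\in(0,T-1)$.
\end{enumerate}

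\begin{remark}\rm
Conditions \ref{C2} and \ref{C3} hold when $u_1,\dots,u_T$ are independent with a common absolutely continuous log-concave density, which may be skewed. They also hold for equicorrelated normal and multivariate $t$ errors. Mixtures of Schur-concave densities are Schur-concave, so \ref{C2} allows each unit to have its own error law. In particular, the errors may be heteroscedastic across units and may have no moments. The second part of \ref{C3} plays the role of the usual requirement that the error density be strictly decreasing near its mode. Condition \ref{C4} is necessary to identify $\beta$. The choice \eqref{B} satisfies \ref{C5} with $\delta=(T-1)/2$ whenever $p/n\to0$.
\end{remark}

All the asymptotic results rest on the following inequality.

\begin{theorem}\label{teo:spac}
Let $u$ have a Schur-concave density on $\real^T$, and let $v,w\in\real^T$ satisfy $\spa(v)\le\spa(w)$ coordinatewise. Then
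\[
\esp\,\Psi\{\spa(u+v)\}\le\esp\,\Psi\{\spa(u+w)\}
\]
for every bounded Lipschitz function $\Psi$ on $[0,\infty)^{T-1}$ that is nondecreasing in each argument. That is, $\spa(u+v)$ is smaller than $\spa(u+w)$ in the multivariate stochastic order.
\end{theorem}

\begin{remark}\rm
Marshall and Olkin (1974) compare the expectations of Schur-convex functions of $u+v$ and $u+w$. A profile is not Schur-convex. Indeed, for large $R$, the vector $(-R,-R,2R)$ majorizes $(-R,0,R)$, while $\Phi$ takes the values $1$ and $2$ at these points. For normal errors, Theorem \ref{teo:spac} can also be deduced from comparison results for ranked Brownian particles, see Sarantsev (2019). Our proof pairs permutations that differ by a transposition, a device of Hollander \textsl{et al.} (1977).

For independent and identically distributed errors, log-concavity is necessary if the conclusion is to hold for every $T$. To see this, take $v=0$ and $w$ with independent and identically distributed entries, and let $T\to\infty$. It follows that adding an independent variable to $u_1$ never shrinks an interquantile range. This property characterizes log-concave densities (Lewis and Thompson, 1981; Droste and Wefelmeyer, 1985).
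\end{remark}

The next lemma gives Fisher-consistency in a quantitative form, for every value of the scale.

\begin{lemma}\label{lem:FC}
Let $f$ be a density with the properties in \ref{C2} and \ref{C3}, let $\Phi$ be the profile of a loss, and put $h(v,s)=\int\Phi\{(z+v)/s\}f(z)\,dz$.
\begin{enumerate}[label=(\alph*)]
\item For every $v$ and $s$, the function $\tau\mapsto h(\tau v,s)$ is nondecreasing on $[0,\infty)$.
\item The Hessian $\nabla^2h(v,s)$ with respect to $v$ exists, is continuous in $(v,s)$, and has norm at most $C\|\nabla f\|_{L^1}/s$, where $C$ depends only on $T$ and $\rho$. Furthermore, $\nabla h(0,s)=0$ and $\nabla^2h(0,s)=\lambda(s)M$, where
\begin{equation}\label{lambda}
\lambda(s)=-\frac1{s(T-1)}\int\nabla\Phi(z/s)\tr\nabla f(z)\,dz>0 .
\end{equation}
\item For every compact set $J\subset(0,\infty)$ there are $K_1,K_2>0$ such that, for all $v\in\real^T$ and $s\in J$,
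\[
K_1\min(\|Mv\|^2,1)\le h(v,s)-h(0,s)\le K_2\min(\|Mv\|^2,1).
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{teo:cons}
Under \ref{C1} to \ref{C5}, the equation $\esp\,\Phi_0(u/s)=\delta$ has a unique solution $s_0>0$, and $\wsi\to s_0$ and $\wbe\to\beta$ almost surely.
\end{theorem}

The limit $s_0$ depends on $T$ and differs in general from the $M$-scale of the errors. This is the usual incidental parameter effect, and the theorem shows that it does not reach the slope.

\subsection{Rates of convergence}

We now allow a nonparametric regression function and some contaminated cells. Assume that
\begin{equation}\label{np}
y_i=\alpha_i\uno+G_i+u_i ,
\end{equation}
where $G_i\in\real^T$ contains the values of the regression function. The $p=p_n$ columns of $X_i$ contain the values of the basis functions used to approximate it. We measure the error of a coefficient vector $b$ by
\[
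d^2(b)=\esp\min\{\|M(G-Xb)\|^2,1\},\qquad\text{and we put}\quad a_n^2=\inf_bd^2(b).
\]

\begin{theorem}\label{teo:rate}
In model \eqref{np}, let $(G_i,X_i,u_i)$ be independent copies of $(G,X,u)$. Assume that $u$ is independent of $(G,X)$, with a fixed density satisfying \ref{C2} and \ref{C3}, and that \ref{C5} holds. Let $\wsi$ and $\wbe$ be computed after $k_n$ cells have been replaced in an arbitrary way. If $p/n\to0$, $a_n\to0$ and $k_n/n\to0$, then $\wsi\to s_0$ in probability and
\[
d^2(\wbe)=O_\prob\Big(a_n^2+\frac pn\log\frac np+\frac{k_n}n\Big).
\]
\end{theorem}

\begin{remark}\rm
Nothing is assumed about the distribution of the covariates. Suppose that the regression function is a linear term plus a fixed number of additive components on $[0,1]$, each with $r$ bounded derivatives. Then $B$-splines of order at least $r$ with equispaced knots give $a_n^2=O(p^{-2r})$, see Schumaker (1981). With $k_n=0$ and $p\asymp(n/\log n)^{1/(2r+1)}$ we get $d^2(\wbe)=O_\prob\{(\log n/n)^{2r/(2r+1)}\}$. Up to the logarithm, this is the rate of Stone (1985) for additive models without fixed effects.
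\end{remark}

\section{Asymptotic normality of the slope estimators}\label{sec:an}

We return to model \eqref{model} with $p$ fixed, and add a moment condition on the covariates.
\begin{enumerate}[label=\textbf{N\arabic*}]
\item\label{N1} $\esp\big[\|X\|^2\{1+\|\nabla f(\cdot\,|X)\|_{L^1}\}\big]<\infty$.
\end{enumerate}
Let $g=\nabla\Phi_1(u/s_0)/s_0$, and let $\lambda_X$ be the value of \eqref{lambda} for $\Phi_1$, $s_0$ and $f(\cdot\,|X)$. Define
\[
H=\esp(\lambda_X\,X\tr MX),\qquad V=\esp(X\tr gg\tr X).
\]

\begin{theorem}\label{teo:an}
Under \ref{C1} to \ref{C5} and \ref{N1}, the matrix $H$ is positive definite and
\[
\sqrt n\,(\wbe-\beta)\ \stackrel{D}{\longrightarrow}\ N(0,\Sigma),\qquad\Sigma=H^{-1}VH^{-1}.
\]
\end{theorem}

For normal errors, the efficient benchmark is the least squares within-groups estimator. Its asymptotic covariance matrix is $\sigma^2A^{-1}$, where $A=\esp X\tr MX$.

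\begin{corollary}\label{cor:eff}
Under the assumptions of Theorem \ref{teo:an}, let $u\sim N(0,\sigma^2I)$ be independent of $X$, and let $\rho_0$ and $\rho_1$ be bisquare losses with constants $c_0\le c_1$. Then $\Sigma=\sigma^2A^{-1}/e$, where
\[
e=\frac{(\esp\,u\tr g)^2}{\esp\|Mu\|^2\;\esp\|g\|^2}.
\]
The efficiency $e$ depends only on $T$, $\delta$, $c_0$ and $c_1$, and $e\to1$ as $c_1\to\infty$.
\end{corollary}

Since Theorem \ref{teo:bp} holds for every $c_1\ge c_0$, raising the efficiency does not lower the breakdown point.

\subsection{An estimator of $\Sigma$}

The fitted intercept of a unit jumps when its residuals form two competing clusters, so $\Phi_1$ has kinks. For that reason we estimate $H$ through second differences of the objective function. Let
\[
L_n(b,s)=\frac1n\sum_{i=1}^n\Phi_1\Big(\frac{y_i-X_ib}{s}\Big),\qquad
\widehat g_i=\frac1{\wsi}\Big(\psi_1\Big(\frac{y_{it}-\widehat\alpha_i-x_{it}\tr\wbe}{\wsi}\Big)\Big)_{t=1}^T,
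\]
where $\widehat\alpha_i$ are the fitted intercepts.

\begin{proposition}\label{prop:var}
Under the assumptions of Theorem \ref{teo:an}, $n^{-1}\sum_iX_i\tr\widehat g_i\widehat g_i\tr X_i\to V$ in probability. If $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$, then for every $\gamma\in\real^p$,
\[
\tau_n^{-2}\{L_n(\wbe+\tau_n\gamma,\wsi)+L_n(\wbe-\tau_n\gamma,\wsi)-2L_n(\wbe,\wsi)\}\to\gamma\tr H\gamma\quad\text{in probability.}
\]
\end{proposition}

The entries of $H$ are then recovered by polarization.

\section{Final comments}\label{sec:fin}

Fitting one intercept per unit with a bounded loss causes no incidental parameter problem for the slope, however short the panel. The resulting estimators combine the maximal breakdown point with root-$n$ normality and high efficiency. For $T=2$ the maximal breakdown point is the familiar $1/4$, and the gain begins at $T=3$.

Condition \ref{C2} excludes general serial dependence. It also excludes errors that are independent across periods but not log-concave, such as independent Cauchy errors. Theorem \ref{teo:spac} cannot be extended to all such laws, but the weaker inequality needed for profiles might still hold, and we leave this open. Our results concern global minimizers, and we have not studied algorithms or finite-sample performance.

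\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Appendix}

We write $P_n$ and $P$ for the empirical and the true distribution of a unit. The letter $C$ denotes a constant that does not depend on $n$ or $p$ and may change from line to line.

\subsection{Auxiliary results and proof of Theorem \ref{teo:bp}}

\begin{lemma}\label{lem:basic}
Let $\Phi$ be the profile of a loss $\rho$.
\begin{enumerate}[label=(\alph*)]
\item $0\le\Phi\le T-1$, and $\Phi=\Psi\circ\spa$ with $\Psi$ Lipschitz and nondecreasing in each argument. Changing $j$ coordinates of $r$ changes $\Phi(r)$ by at most $j$. The value $\Phi(r/s)$ is nonincreasing in $s$, and $|\Phi(r/s)-\Phi(r/s')|\le C|\log(s/s')|$.
\item Every minimizer $a$ in the definition of $\Phi(r)$ lies in $[r_{(1)},r_{(T)}]$ and satisfies $\sum_t\psi(r_t-a)=0$. The function $\Phi$ is semialgebraic, and it is continuously differentiable on an open set with null complement. On that set, $\nabla\Phi(r)=(\psi(r_t-a))_{t=1}^T$ for every minimizer $a$.
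\item The minima in \eqref{Q} and \eqref{MM} are attained. If $\wsi>0$, then $Q(\wsi)=B$. If $\wsi=0$, some fit has at most $B$ nonzero residuals.
\end{enumerate}
\end{lemma}

\noindent\textsc{Proof.} (a) Taking $a=r_1$ gives $\Phi\le T-1$. The function $\Phi$ is invariant under permutations and common shifts, so it depends only on $\spa(r)$. If $\spa(r')\le\spa(r)$, there is a $1$-Lipschitz map $\varphi:\real\to\real$ with $\varphi(r_{(t)})=r'_{(t)}$ for all $t$. Then $|r'_{(t)}-\varphi(a)|\le|r_{(t)}-a|$ for every $a$, and hence $\Phi(r')\le\Phi(r)$. The other assertions hold because $0\le\rho\le1$, $\rho(z)$ is nondecreasing in $|z|$, and both $\psi(z)$ and $z\psi(z)$ are bounded.

(b) Let $a$ lie outside $[r_{(1)},r_{(T)}]$. Either all the terms equal $1$, so that the sum exceeds $T-1$, or moving $a$ to the nearest endpoint strictly reduces the sum. Thus $a$ is not a minimizer. The equation is the first order condition. By the Tarski--Seidenberg theorem $\Phi$ is semialgebraic, and such a function is continuously differentiable outside a closed set of lower dimension (Bochnak \textsl{et al.}, 1998). The formula for the gradient holds because $\Phi(r')\le\sum_t\rho(r'_t-a)$, with equality at $r'=r$.

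(c) Take a minimizing sequence of fits. Along a subsequence, the set $S$ of cells whose absolute residual is less than $cs$ does not change. The residuals on $S$ stay in a bounded part of an affine subspace, so along a further subsequence they converge to the residuals of some fit. This fit is a minimizer, since each cell outside $S$ contributes at most $1$. By (a), $Q$ is continuous and nonincreasing, and $Q(s)\to0$ as $s\to\infty$. Hence $Q(\wsi)=B$ when $\wsi>0$. If $\wsi=0$, apply the same argument to minimizers for a sequence $s\to0$. At most $B$ cells lie outside $S$, and the residuals on $S$ tend to zero. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{teo:bp}.} (a) Choose $\gamma\ne0$ and $a_1,\dots,a_n$ such that the array $w=(x_{it}\tr\gamma-a_i)$ has exactly $\Delta$ nonzero entries. Write $w=w'+w''$, where $w'$ and $w''$ each have at most $\lceil\Delta/2\rceil$ nonzero entries. The responses $y+\tau w'$ and $y-\tau w''$ differ by $\tau w$, so the corresponding estimates differ by $\tau\gamma$. One of them is unbounded as $\tau\to\infty$.

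(b) Let $k<\min(B,\Delta-B)$, and choose $\bar s$ with $\sum_{i,t}\rho_0(y_{it}/\bar s)\le B-k$. Replace $k$ cells, and mark with primes the quantities computed from the new sample. The fit $a=0$, $b=0$ shows that $Q'(\bar s)\le B$, so $\wsi'\le\bar s$. If $\wsi'>0$, then
\[
\sum_i\Phi_1\Big(\frac{y'_i-X'_i\wbe'}{\bar s}\Big)\le\sum_i\Phi_1\Big(\frac{y'_i-X'_i\wbe'}{\wsi'}\Big)\le Q'(\wsi')=B,
\]
because $\rho_1\le\rho_0$. If $\wsi'=0$, the left side is at most $B$ by Lemma \ref{lem:basic}(c). Restoring the $k$ original cells, we see that $\wbe'$ belongs to
\[
\Big\{b:\sum_i\Phi_1\{(y_i-X_ib)/\bar s\}<\Delta\Big\},
\]
a set that does not depend on the replacement.

It remains to show that this set is bounded. Suppose that $\|b\|\to\infty$ with $b/\|b\|\to\gamma$. Two cells of a unit with different values of $x_{it}\tr\gamma$ have residuals whose difference diverges. So eventually, whatever the intercept, at most $\mult(X_i\gamma)$ cells of unit $i$ have a loss below $1$. The sum is then at least $\Delta$.

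(c) Some $\gamma\ne0$ is orthogonal to any $p-1$ given differences $x_{it}-x_{i1}$, $t\ge2$. For this $\gamma$ we have $\sum_i\{\mult(X_i\gamma)-1\}\ge p-1$. If the sum were at least $p$ for some $\gamma\ne0$, then $\gamma$ would be orthogonal to $p$ distinct differences of the form $x_{it}-x_{it_i}$, with one reference period $t_i\ne t$ for each unit. Such differences have a joint density, so they are almost surely linearly independent. There are finitely many choices, and hence $\Delta=n(T-1)-(p-1)$ almost surely. \qed

\subsection{Proofs of Theorem \ref{teo:spac} and Lemma \ref{lem:FC}}

\noindent\textsc{Proof of Theorem \ref{teo:spac}.} Since $u$ is exchangeable, we may assume that the coordinates of $v$ and of $w$ are in nondecreasing order. By hypothesis, those of $q=w-v$ are in nondecreasing order too, and so are those of $v^\tau=v+\tau q$ for $0\le\tau\le1$.

Put $F=\Psi\circ\spa$ and $m(\tau)=\esp F(u+v^\tau)$. The function $F$ is Lipschitz, hence differentiable almost everywhere, and $u+v^\tau$ has a density. By dominated convergence,
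\[
m'(\tau)=\int q\tr\nabla F(z)\,f(z-v^\tau)\,dz .
\]
Split $\real^T$ according to the order of the coordinates. For a permutation $\pi$, write $q_\pi=(q_{\pi(1)},\dots,q_{\pi(T)})$, and similarly for $v^\tau_\pi$. Since $F$ and $f$ are invariant under permutations,
\begin{equation}\label{deriv}
m'(\tau)=\int_{z_1<\dots<z_T}\ \sum_{j=1}^{T-1}\partial_j\Psi\{\spa(z)\}\ \sum_\pi\big(q_{\pi(j+1)}-q_{\pi(j)}\big)f(z-v^\tau_\pi)\,dz .
\end{equation}

Fix $z$ and $j$. Pair each $\pi$ such that $\pi(j)<\pi(j+1)$ with the permutation $\pi'$ obtained by exchanging these two values. The pair contributes
\[
\big(q_{\pi(j+1)}-q_{\pi(j)}\big)\big\{f(z-v^\tau_\pi)-f(z-v^\tau_{\pi'})\big\}
\]
to the inner sum, and the first factor is nonnegative. The two arguments of $f$ agree outside the coordinates $j$ and $j+1$, and they have the same sum. Let $A_1=z_{j+1}-z_j>0$ and $A_2=v^\tau_{\pi(j+1)}-v^\tau_{\pi(j)}\ge0$. The distance between these two coordinates is $|A_1-A_2|$ in the first argument and $A_1+A_2$ in the second. By Schur-concavity, the second factor is nonnegative as well. Since $\partial_j\Psi\ge0$, \eqref{deriv} gives $m'\ge0$, and therefore $m(0)\le m(1)$. \qed

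\medskip
\noindent\textsc{Proof of Lemma \ref{lem:FC}.} Part (a) follows from Theorem \ref{teo:spac} and Lemma \ref{lem:basic}(a), since $\spa(\tau v)=\tau\spa(v)$.

(b) As in the previous proof, $\nabla h(v,s)=s^{-1}\int\nabla\Phi(z/s)f(z-v)\,dz$. The gradient $\nabla\Phi$ is bounded and, by \ref{C3}, the map $v\mapsto f(\cdot-v)$ is continuously differentiable into $L^1$. Hence
\[
\nabla^2h(v,s)=-\frac1s\int\nabla\Phi(z/s)\,\nabla f(z-v)\tr dz .
\]
This gives the bound. Joint continuity follows from the continuity of translations in $L^1$ and the continuity of $\nabla\Phi$ almost everywhere. The function $h(\cdot,s)$ is invariant under permutations and under adding multiples of $\uno$. Therefore its gradient at $0$ vanishes, and its Hessian at $0$ is a multiple of $M$. Taking traces identifies the multiple as \eqref{lambda}.

To show that $\lambda(s)>0$, it suffices by symmetry to consider $z_1<\dots<z_T$. Let $a$ be a minimizer for $\Phi(z/s)$. Put $\psi_t=\psi(z_t/s-a)$ and $D_j=\sum_{t>j}\psi_t$. Since $\sum_t\psi_t=0$, summation by parts gives, for almost every such $z$,
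\begin{equation}\label{abel}
-\nabla\Phi(z/s)\tr\nabla f(z)=\sum_{j=1}^{T-1}D_j\{\partial_jf(z)-\partial_{j+1}f(z)\}.
\end{equation}
If $z_{j+1}/s\ge a$, all the terms of $D_j$ are nonnegative. Otherwise $D_j=-\sum_{t\le j}\psi_t$, and all these $\psi_t$ are nonpositive. Thus $D_j\ge0$. By Schur-concavity, $\partial_jf\ge\partial_{j+1}f$ almost everywhere on this region, so \eqref{abel} is nonnegative.

Suppose now that $z_T-z_1<cs$. By Lemma \ref{lem:basic}(b), $z_1/s<a<z_T/s$, so $\psi_1<0<\psi_T$ and every $D_j$ is positive. By \ref{C3} and symmetry, the partial derivatives of $f$ are not all equal on a subset of positive measure of these points. There \eqref{abel} is positive.

(c) Note that $h(v,s)=h(Mv,s)$. The upper bound follows from Taylor's formula, (b) and $0\le h\le T$. Let $\lambda_*=\min_J\lambda>0$. By continuity, there is $\eta\in(0,1]$ such that $h(v,s)-h(0,s)\ge\lambda_*\|Mv\|^2/4$ whenever $\|Mv\|\le\eta$ and $s\in J$. By (a), the difference is at least $\lambda_*\eta^2/4$ when $\|Mv\|>\eta$. \qed

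\subsection{Proofs of Theorems \ref{teo:cons} and \ref{teo:rate}}

We use the following bound of Goldberg and Jerrum (1995). Suppose that membership in a family of sets indexed by $k$ real parameters is decided by a fixed Boolean combination of $q$ polynomial inequalities of degree at most $\ell$. Then the family has VC dimension at most $2k\log_2(8e\ell q)$.

Since $\Phi_j$ is semialgebraic, each of the conditions $\Phi_j(w/s)>z$ and $\Phi_j(w/s)-\Phi_j(u/s)>z$ is such a combination in $(w,u,s,z)$, with $q$ and $\ell$ depending only on $T$ and $\rho_j$. Substituting $w=u+G-Xb$, we conclude that the classes
\begin{equation}\label{classes}
\Big\{\Phi_j\Big(\frac{u+G-Xb}s\Big)\Big\}\qquad\text{and}\qquad
\Big\{\phi_{b,s}=\Phi_1\Big(\frac{u+G-Xb}s\Big)-\Phi_1\Big(\frac us\Big)\Big\},
\end{equation}
indexed by $b\in\real^p$ and $s>0$, are VC-subgraph classes of dimension at most $Cp$. They are bounded by $T$. For such a class, $\esp\sup|P_n-P|\le C\sqrt{p/n}$, and the supremum tends to zero almost surely when the class is fixed (van der Vaart and Wellner, 1996, Sections 2.4, 2.6 and 2.14). Deducing the consistency of an $S$-scale from a law of large numbers that is uniform in all the coefficients is the approach of Boente and Mart\'inez (2021), and we follow it here.

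\medskip
\noindent\textsc{Proof of Theorem \ref{teo:cons}.} The intercepts play no role, because $\Phi_j$ is invariant under common shifts. Let $\Lambda_j(\gamma,s)=\esp\,\Phi_j\{(u-X\gamma)/s\}$. Taking $G=X\beta$ in \eqref{classes}, we have
\begin{equation}\label{ulln}
\sup_{\gamma,s}\Big|\frac1n\sum_i\Phi_j\Big(\frac{y_i-X_i(\beta+\gamma)}s\Big)-\Lambda_j(\gamma,s)\Big|\to0\quad\text{almost surely.}
\end{equation}

The coordinates of $u$ are almost surely distinct. Hence the continuous function $\Lambda_0(0,s)$ tends to $T-1$ as $s\to0$, and it tends to $0$ as $s\to\infty$. So there is $s_0$ with $\Lambda_0(0,s_0)=\delta$. Suppose that $\Phi_0(u/s)<T-1$. At most one term of the minimizing sum is zero, so some term lies in $(0,1)$, and this term strictly decreases when $s$ increases. It follows that $\Lambda_0(0,\cdot)$ is strictly decreasing wherever it is below $T-1$. In particular, $s_0$ is unique.

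Lemma \ref{lem:FC}, applied conditionally on $X$, gives $\min_\gamma\Lambda_0(\gamma,s)=\Lambda_0(0,s)$. By \eqref{ulln}, $Q(s)/n\to\Lambda_0(0,s)$ for all $s$. Taking $s=s_0\pm\eta$ and using \ref{C5}, we obtain $\wsi\to s_0$.

Let $\wga=\wbe-\beta$. From \eqref{ulln}, the definition of $\wbe$ and the last assertion of Lemma \ref{lem:basic}(a),
\[
\Lambda_1(\wga,s_0)\le\Lambda_1(0,s_0)+o(1)\quad\text{almost surely.}
\]
The function $\Lambda_1(\cdot,s_0)$ is continuous and, by Lemma \ref{lem:FC}(a), nondecreasing along rays. By Lemma \ref{lem:FC}(c) and \ref{C4}, it exceeds $\Lambda_1(0,s_0)$ at every $\gamma\ne0$. Therefore, for every $\eta>0$,
\[
\inf_{\|\gamma\|\ge\eta}\Lambda_1(\gamma,s_0)=\min_{\|\gamma\|=\eta}\Lambda_1(\gamma,s_0)>\Lambda_1(0,s_0),
\]
and so $\wga\to0$. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{teo:rate}.} Here $P_n$ refers to the sample before contamination. The replaced cells change each objective function, divided by $n$, by at most $k_n/n$. By Lemma \ref{lem:FC}(c), for each $s$,
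\[
0\le\inf_b\esp\,\Phi_0\{(u+G-Xb)/s\}-\esp\,\Phi_0(u/s)\le Ca_n^2 .
\]
Together with the bound $C\sqrt{p/n}$ for the classes \eqref{classes}, this gives $Q(s)/n\to\esp\,\Phi_0(u/s)$ in probability. As in the previous proof, $\wsi\to s_0$ in probability.

Let $J=[s_0/2,2s_0]$ and $r_n=(p/n)\log(n/p)$. For $s\in J$ we have $|\phi_{b,s}|\le C\min\{\|M(G-Xb)\|,1\}$. This and Lemma \ref{lem:FC}(c) yield
\begin{equation}\label{bern}
P\phi_{b,s}^2\le Cd^2(b),\qquad K_1d^2(b)\le P\phi_{b,s}\le K_2d^2(b).
\end{equation}
We apply the maximal inequality for bounded VC classes of Gin\'e and Guillou (2001, Proposition 2.1). For $0<r\le1$, it gives
\[
\esp\sup_{d^2(b)\le r,\ s\in J}|(P_n-P)\phi_{b,s}|\le C\Big\{\sqrt{\frac{pr\log(e/r)}n}+\frac{p\log(e/r)}n\Big\}.
\]
Since $d^2\le1$, the expectation is at most $C\sqrt{r\,r_n}$ for all $r\ge r_n$, when $n$ is large.

Fix $R\ge1$. Apply Markov's inequality on the set $\{d^2\le Rr_n\}$ and on the shells $\{2^{j-1}Rr_n<d^2\le2^jRr_n\}$, $j\ge1$. Outside an event of probability at most $C\sum_{j\ge0}(2^jR)^{-1/2}\le CR^{-1/2}$, we obtain
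\begin{equation}\label{peel}
|(P_n-P)\phi_{b,s}|\le\frac{K_1}2\{d^2(b)+Rr_n\}\qquad\text{for all }b\in\real^p\text{ and }s\in J .
\end{equation}
Choose $b^*$ with $d^2(b^*)\le a_n^2+r_n$. By the definition of $\wbe$, $P_n\phi_{\wbe,\wsi}\le P_n\phi_{b^*,\wsi}+2k_n/n$. When \eqref{peel} holds and $\wsi\in J$, this and \eqref{bern} give $d^2(\wbe)\le C(a_n^2+Rr_n+k_n/n)$. Since $R$ is arbitrary, the result follows. \qed

\subsection{Proofs of Theorem \ref{teo:an}, Corollary \ref{cor:eff} and Proposition \ref{prop:var}}

\noindent\textsc{Proof of Theorem \ref{teo:an}.} We verify the stochastic differentiability condition of Pollard (1985), allowing for the estimated scale. By Lemma \ref{lem:FC}(b), $\lambda_X>0$ almost surely, so $H$ is positive definite by \ref{C4}. The same lemma, Taylor's formula and dominated convergence, which is justified by \ref{N1}, show that
\begin{equation}\label{pop}
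\Lambda_1(\gamma,s)-\Lambda_1(0,s)=\tfrac12\gamma\tr H\gamma+o(\|\gamma\|^2)\qquad\text{as }(\gamma,s)\to(0,s_0).
\end{equation}
Let $\xi=X\tr g$. Since $\esp(g|X)=\nabla h(0,s_0)=0$ and $g$ is bounded, $W_n=\sqrt n\,P_n\xi$ converges in distribution to $N(0,V)$.

For $0<\|\gamma\|\le1$ and $s\in[s_0/2,2s_0]$, define
\[
R_{\gamma,s}=\frac1{\|\gamma\|}\Big\{\Phi_1\Big(\frac{u-X\gamma}s\Big)-\Phi_1\Big(\frac us\Big)+\gamma\tr\xi\Big\},
\]
and put $R_{0,s}=0$. We set $\nabla\Phi_1=0$ where it is undefined, so that $R_{\gamma,s}$ is semialgebraic in $(u,X,\gamma,s)$. These functions therefore form a VC-subgraph class, with square integrable envelope $C\|X\|$. Hence the class is Donsker (van der Vaart and Wellner, 1996, Theorems 2.5.2 and 2.6.7).

Almost surely, $\Phi_1$ is continuously differentiable in a neighbourhood of $u/s_0$. So $R_{\gamma,s}\to0$ almost surely as $(\gamma,s)\to(0,s_0)$, and also in $L^2(P)$ by dominated convergence. By asymptotic equicontinuity, $\sqrt n(P_n-P)R_{\gamma_n,\wsi}=o_\prob(1)$ for every random sequence $\gamma_n=o_\prob(1)$. Combining this with \eqref{pop}, we obtain
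\begin{equation}\label{quad}
L_n(\beta+\gamma_n,\wsi)-L_n(\beta,\wsi)=\tfrac12\gamma_n\tr H\gamma_n-\frac{\gamma_n\tr W_n}{\sqrt n}+o_\prob\Big(\|\gamma_n\|^2+\frac{\|\gamma_n\|}{\sqrt n}\Big).
\end{equation}

By Theorem \ref{teo:cons}, we may take $\gamma_n=\wga$. The left side of \eqref{quad} is then nonpositive, so $\wga=O_\prob(n^{-1/2})$. Now let $\gamma^*=n^{-1/2}H^{-1}W_n$, and subtract \eqref{quad} at $\gamma^*$ from \eqref{quad} at $\wga$. This gives
\[
0\ge\tfrac12(\wga-\gamma^*)\tr H(\wga-\gamma^*)+o_\prob(1/n).
\]
Therefore $\sqrt n\,\wga=H^{-1}W_n+o_\prob(1)$, and the result follows. \qed

\medskip
\noindent\textsc{Proof of Corollary \ref{cor:eff}.} Here $\nabla f(z)=-zf(z)/\sigma^2$, so $\lambda_X=\esp\,u\tr g/\{\sigma^2(T-1)\}$. The matrix $\esp\,gg\tr$ is invariant under permutations and annihilates $\uno$, so it equals $M\,\esp\|g\|^2/(T-1)$. Since $\esp\|Mu\|^2=\sigma^2(T-1)$, the formula for $\Sigma$ follows. The efficiency does not depend on $\sigma$, because $s_0$ is proportional to $\sigma$.

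By Lemma \ref{lem:basic}(b), almost surely there is $a\in[u_{(1)},u_{(T)}]$ such that
\[
\frac{c_1^2s_0^2}6\,g_t=(u_t-a)\Big(1-\frac{(u_t-a)^2}{c_1^2s_0^2}\Big)_+^2,\qquad\sum_tg_t=0 .
\]
As $c_1\to\infty$, the last factor tends to $1$, so $a$ tends to the average of the $u_t$. Hence $c_1^2s_0^2g/6\to Mu$. The coordinates are bounded by $u_{(T)}-u_{(1)}$, so the convergence also holds in $L^2$, and $e\to1$. \qed

\medskip
\noindent\textsc{Proof of Proposition \ref{prop:var}.} Let $\omega_\eta(u,X)$ be the supremum of $\|X\tr(\tilde g\tilde g\tr-gg\tr)X\|$ over all vectors $\tilde g$ defined as $\widehat g_i$, but with a slope and a scale within distance $\eta$ of $(\beta,s_0)$. For $\eta\le s_0/2$ we have $\omega_\eta\le C\|X\|^2$. By Lemma \ref{lem:basic}(b), $\omega_\eta\to0$ almost surely as $\eta\to0$, so $P\omega_\eta\to0$. The first assertion now follows from Theorem \ref{teo:cons} and the law of large numbers.

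For the second, apply \eqref{quad} to $\gamma_n=\wga\pm\tau_n\gamma$ and to $\gamma_n=\wga$. Since $\wga=O_\prob(n^{-1/2})=o_\prob(\tau_n)$, the first two expansions equal $\tau_n^2\gamma\tr H\gamma/2+o_\prob(\tau_n^2)$, and the third is $o_\prob(\tau_n^2)$. \qed

\section*{References}
\small
\begin{description}[font=\normalfont,itemsep=0pt]
\item Aquaro, M. and \v{C}\'i\v{z}ek, P. (2013). One-step robust estimation of fixed-effects panel data models. \textsl{Computational Statistics and Data Analysis}, 57, 536--548.
\item Bochnak, J., Coste, M. and Roy, M.-F. (1998). \textsl{Real Algebraic Geometry}. Springer.
\item Boente, G. and Mart\'inez, A. M. (2021). A robust spline approach in partially linear additive models. arXiv:2107.12987.
\item Bramati, M. C. and Croux, C. (2007). Robust estimators for the fixed effects panel data model. \textsl{Econometrics Journal}, 10, 521--540.
\item Droste, W. and Wefelmeyer, W. (1985). A note on strong unimodality and dispersivity. \textsl{Journal of Applied Probability}, 22, 235--239.
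\item Gin\'e, E. and Guillou, A. (2001). On consistency of kernel density estimators for randomly censored data: rates holding uniformly over adaptive intervals. \textsl{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 37, 503--522.
\item Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \textsl{Machine Learning}, 18, 131--148.
\item Hollander, M., Proschan, F. and Sethuraman, J. (1977). Functions decreasing in transposition and their applications in ranking problems. \textsl{Annals of Statistics}, 5, 722--733.
\item Hubert, M. and Rousseeuw, P. J. (1997). Robust regression with both continuous and binary regressors. \textsl{Journal of Statistical Planning and Inference}, 57, 153--163.
\item Lewis, T. and Thompson, J. W. (1981). Dispersive distributions, and the connection between dispersivity and strong unimodality. \textsl{Journal of Applied Probability}, 18, 76--90.
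\item Maronna, R. A. and Yohai, V. J. (2000). Robust regression with both continuous and categorical predictors. \textsl{Journal of Statistical Planning and Inference}, 89, 197--214.
\item Maronna, R. A. and Yohai, V. J. (2010). Correcting MM estimates for ``fat'' data sets. \textsl{Computational Statistics and Data Analysis}, 54, 3168--3173.
\item Marshall, A. W. and Olkin, I. (1974). Majorization in multivariate distributions. \textsl{Annals of Statistics}, 2, 1189--1200.
\item Mili, L. and Coakley, C. W. (1996). Robust estimation in structured linear regression. \textsl{Annals of Statistics}, 24, 2593--2607.
\item M\"uller, C. H. (1995). Breakdown points for designed experiments. \textsl{Journal of Statistical Planning and Inference}, 45, 413--427.
\item Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \textsl{Econometrica}, 16, 1--32.
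\item Pollard, D. (1985). New ways to prove central limit theorems. \textsl{Econometric Theory}, 1, 295--313.
\item Rousseeuw, P. J. and Yohai, V. J. (1984). Robust regression by means of S-estimators. In \textsl{Robust and Nonlinear Time Series Analysis}, Lecture Notes in Statistics 26, 256--272. Springer.
\item Sarantsev, A. (2019). Comparison techniques for competing Brownian particles. \textsl{Journal of Theoretical Probability}, 32, 545--585.
\item Schumaker, L. L. (1981). \textsl{Spline Functions: Basic Theory}. Wiley.
\item Smucler, E. (2019). Asymptotics for redescending M-estimators in linear models with increasing dimension. \textsl{Statistica Sinica}, 29, 1065--1081.
\item Stone, C. J. (1985). Additive regression and other nonparametric models. \textsl{Annals of Statistics}, 13, 689--705.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \textsl{Weak Convergence and Empirical Processes}. Springer.
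\item Yohai, V. J. (1987). High breakdown-point and high efficiency robust estimates for regression. \textsl{Annals of Statistics}, 15, 642--656.
\end{description}

\end{document}
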